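\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ej}{E^{\mathrm{j}}}
\newcommand{\Ec}{E^{\mathrm{cr}}}
\newcommand{\halmos}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title[Singular Omega-killing]{Fluctuations of spectrally negative L\'evy processes under singular Omega-killing}
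\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the two-sided exit problem for a spectrally negative L\'evy process killed at an arbitrary Borel rate $\omega:\R\to[0,\infty]$ or, more generally, by an arbitrary s-finite measure. No boundedness or integrability is assumed, either at the barriers or between them. The Volterra equations that define the $\omega$-scale functions of Li and Palmowski may then have no solution, and we find what replaces them. The first scale function spans the solution space of an equation that can be homogeneous. The second solves a compensated equation whose forcing term changes when the creeping paths are killed. With these functions the exit identities keep their form. We also solve the one-sided problems, identify resolvents, and express passage across the singular set of $\omega$ as an explicit series. The rate $\lambda/x$ is worked out for every process, and the Hardy rate for stable processes.
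\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

First passage problems for spectrally negative L\'evy processes have closed solutions in terms of scale functions. These solutions are a basic tool in risk theory, in queueing and in the study of branching and self-similar processes; see \cite{Bertoin,KKR,Kyp}. It is natural to ask how much of this theory survives when the process is killed at a rate that depends on its position. In this paper we answer the question for the exit problems, with no restriction on the killing rate.

Let $X$ be a spectrally negative L\'evy process with scale function $W$, and put
\[
\tau_z^-=\inf\{t>0:X_t<z\},\qquad \tau_c^+=\inf\{t>0:X_t>c\}.
\]
For a nonnegative and locally bounded $\omega$, Li and Palmowski \cite[Thm.~2.1]{LP} proved that
\begin{align}
\Em_x\Big[e^{-\int_0^{\tau_c^+}\omega(X_t)dt};\tau_c^+<\tau_0^-\Big]&=\frac{\w(x)}{\w(c)},\label{LPA}\\
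\Em_x\Big[e^{-\int_0^{\tau_0^-}\omega(X_t)dt};\tau_0^-<\tau_c^+\Big]&=\z(x)-\frac{\w(x)}{\w(c)}\z(c),\label{LPB}
\end{align}
where, with $\nu(dy)=\omega(y)dy$, the $\omega$-scale functions solve
\begin{align}
\w(x)&=W(x)+\int_{(0,x)}W(x-y)\w(y)\,\nu(dy),\label{LPW}\\
\z(x)&=1+\int_{(0,x)}W(x-y)\z(y)\,\nu(dy).\label{LPZ}
\end{align}
Their theorem has been carried over to Markov additive processes \cite{CKLP} and to level-dependent processes \cite{PSP}. Li and Zhou \cite{LZ} treated finite combinations of local times. The closest work to ours is that of Noba and P\'erez \cite{NP}, who allow any Radon measure $\nu$ on $\R$. For one-sided upward passage and locally bounded $\omega$, Vidmar \cite{Vidmar} obtained a ratio formula. He derived a convolution equation for it under an integrability condition at $-\infty$, and proved uniqueness under a stronger one.

In all these works $\nu$ is finite on compact sets. This excludes simple rates such as $\lambda/x$, the rate $\lambda x^{-\alpha}$ of the Lamperti clock of a stable process, and an infinite rate on a forbidden set. The restriction does not come from the proofs: for such rates \eqref{LPZ} has no solution, and often neither has \eqref{LPW}. Truncating $\omega$ gives approximations, but the truncated scale functions can diverge, and the limit remains to be identified.

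We prove that \eqref{LPA} and \eqref{LPB} extend to every s-finite measure $\nu$, once the scale functions are defined correctly. Three new features appear.
\begin{itemize}
\item The forcing term of \eqref{LPW} has to be replaced by $\kappa W$, with $\kappa$ unknown. The solutions then always form a one-dimensional space, and $\kappa=0$ exactly when $\int_{0+}W\,d\nu=\infty$. The same result holds with the lower barrier at $-\infty$, which removes the conditions of \cite{Vidmar}.
\item The integral in \eqref{LPZ} has to be compensated. Its forcing term $1$ becomes $1-\frac{\sigma^2}{2}W'$ when $\int_{0+}y\,\nu(dy)=\infty$, where $\sigma$ is the Gaussian coefficient.
\item The points near which $\nu$ is infinite form an arbitrary closed set. The killed process cannot cross this set upwards, but it can jump over it downwards. The equation for $\z$ then becomes an obstacle problem, which we solve by a series.
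\end{itemize}
The series also covers Borel rates of both signs. For such rates, however, the description of $\w$ by a Volterra equation is false in general; see Remark \ref{rmk:sign}.

The proofs use two classical tools, the Feynman--Kac identity for additive functionals (see \cite{FPit}) and the domination principle for potentials (see \cite{BG}). We prove both in the form needed. The idea of admitting arbitrary measures as killing rates comes from the theory of relaxed Dirichlet problems for Brownian motion \cite{BDM,Sturm}. For Brownian motion, our $\w$ is the principal solution of Sturm--Liouville theory \cite[Chap.~XI]{Hartman}.

Section \ref{sec:main} contains the results and Section \ref{sec:ex} the examples. Section \ref{sec:facts} collects the tools, and the proofs are in Sections \ref{sec:proofs} and \ref{sec:res}.

\section{Main results}\label{sec:main}

\subsection{Basic notations}
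Let $X$ be a L\'evy process with no positive jumps and with non-monotone paths. It has Laplace exponent $\psi(\theta)=\log\Em[e^{\theta X_1}]$, Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\Pi$ on $(-\infty,0)$. Let $\Phi$ be the largest zero of $\psi$. The scale function $W$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and has Laplace transform $1/\psi$ on $(\Phi,\infty)$. We have $W(0)>0$ exactly when $X$ has bounded variation. Put
\[
W_-(x)=W(x)\one_{\{x>0\}},\qquad
h_a(x)=\begin{cases}W(x-a),&a\in\R,\\ e^{\Phi x},&a=-\infty.\end{cases}
\]
We use the conventions $\tau^-_{-\infty}=\tau^+_\infty=\infty$, $0\cdot\infty=0$ and $1/\infty=0$. The notation $\int_{a+}f\,d\nu<\infty$ means that the integral over $(a,a+\varepsilon)$ is finite for some $\varepsilon>0$, and $\int^{b-}$ is understood in the same way.

Let $L^y_t$ be a jointly measurable version of the local time of $X$, normalised as an occupation density. If $W(0)=0$, each $L^y$ is a continuous additive functional that grows only when $X=y$ \cite[Chap.~V]{Bertoin}. If $W(0)>0$, we take $L^y_t=W(0)\,\#\{s\in[0,t):X_s=y\}$; see \cite{FP}.

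Throughout, $\nu$ is an \emph{s-finite} measure on $\R$, that is, a countable sum of finite measures. This class contains all $\sigma$-finite measures, and $\omega(y)dy$ for every Borel $\omega:\R\to[0,\infty]$. Define
\[
\Lambda_t=\int L^y_t\,\nu(dy),\qquad M_t=\exp\Big(-\int L^y_t\,\nu^\flat(dy)\Big).
\]
Here $\nu^\flat=\nu$, except that when $W(0)>0$ each atom of mass $m$ is given the mass $W(0)^{-1}\log(1+W(0)m)$. This change of masses is a bijection of the s-finite measures, so it loses no generality. It keeps the equations in one form, and a similar device is used in \cite{NP}. For $\nu(dy)=\omega(y)dy$ we simply have $M_t=\exp(-\int_0^t\omega(X_s)ds)$. The quantities to be found are
\[
\A_z(x,c)=\Em_x\big[M_{\tau_c^+};\tau_c^+<\tau_z^-\big],\qquad
\B(x,c)=\Em_x\big[M_{\tau_0^-};\tau_0^-<\tau_c^+\big],
\]
where $z=-\infty$ is allowed in the first and $c=\infty$ in the second. We write $\A=\A_0$.

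The \emph{singular set} of $\nu$ is the closed set
\[
S=\{y\in\R:\ \nu((y-\varepsilon,y+\varepsilon))=\infty\text{ for all }\varepsilon>0\}.
\]
Every nonempty closed set $C$ arises in this way, for instance from $\omega=1/\operatorname{dist}(\cdot,C)$. The \emph{blocks} of an open interval $J$ are the connected components of $J\setminus S$.

\subsection{The scale functions}
Let $-\infty\le a<b\le\infty$ and $(a,b)\cap S=\emptyset$. Consider the equation
\begin{equation}\label{eqW}
H(x)=\kappa\,h_a(x)+\int_{(a,x)}W(x-y)H(y)\,\nu(dy),\qquad a<x<b.
\end{equation}
A \emph{solution} is a real Borel function $H$ such that the integral converges absolutely for every $x$ and \eqref{eqW} holds for some $\kappa\in\R$. No growth or sign condition is imposed.

\begin{thm}\label{thm:W}
\leavevmode
\begin{enumerate}
\item[(i)] The solutions of \eqref{eqW} are the multiples of one strictly positive, nondecreasing function $\w$. Its constant $\kappa$ is nonnegative.
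\item[(ii)] We have $\kappa>0$ if and only if
\begin{equation}\label{test}
\int_{(a,c)}h_a(y)W(c-y)\,\nu(dy)<\infty
\end{equation}
for one, and then for every, $c\in(a,b)$. For finite $a$ this means $\int_{a+}W(y-a)\,\nu(dy)<\infty$.
\item[(iii)] If $b<\infty$, then $\w(b):=\lim_{x\uparrow b}\w(x)$ is finite if and only if $\int^{b-}W(b-y)\,\nu(dy)<\infty$.
\end{enumerate}
\end{thm}

We call $\w$ the scale function of the interval $(a,b)$. Its normalisation will play no role.

The second scale function is defined on all of $(0,\infty)$, across the singular set. Put
\[
K(x,y)=W_-(x-y)-W(x)(1-y)^+,\qquad x,y>0.
\]
For fixed $x$, this kernel is $O(y)$ as $y\downarrow0$ and vanishes for $y\ge x\vee1$. Let $\vartheta=1$ if $\sigma>0$ and $\int_{0+}y\,\nu(dy)=\infty$, and let $\vartheta=0$ otherwise. Consider the system
\begin{equation}\label{eqZ}
\begin{gathered}
H(x)=1-\vartheta\,\frac{\sigma^2}{2}W'(x)+\kappa W(x)+\int_{(0,\infty)}K(x,y)\,\rho(dy),\qquad x>0,\\
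\rho=H\nu\ \text{ on }(0,\infty)\setminus S,\qquad H=0\ \text{ on }(0,\infty)\cap S .
\end{gathered}
\end{equation}
A \emph{solution} is a real function $H$ for which \eqref{eqZ} holds with some $\kappa\in\R$ and some signed Radon measure $\rho$ on $(0,\infty)$ such that $\int_{0+}y\,|\rho|(dy)<\infty$. If $S$ does not meet $(0,\infty)$, this is a single compensated Volterra equation. On $S$, the unknown measure $\rho$ stands in for the product $0\cdot\infty$.

\begin{thm}\label{thm:Z}
The system \eqref{eqZ} has a solution with values in $[0,1]$. If $(0,\infty)$ has no unbounded block, this is the only solution. If it has an unbounded block $(a,\infty)$, with scale function $\w$, all solutions are obtained from this one by adding multiples of $\w\one_{(a,\infty)}$.
\end{thm}

From now on $\z$ denotes any solution of \eqref{eqZ}.

\subsection{Two-sided and one-sided exit problems}
The following theorem is the main result of the paper.

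\begin{thm}\label{thm:main}
Let $\nu$ be any s-finite measure, and let $-\infty\le z<x<c<\infty$ with $x\notin S$. Let $(a,b)$ be the block of $(z,\infty)$ that contains $x$, and $\w$ its scale function. Then
\begin{equation}\label{ansA}
\A_z(x,c)=\begin{cases}\dfrac{\w(x)}{\w(c)},&c\le b,\\[2mm] 0,&c>b.\end{cases}
\end{equation}
Moreover, if $z=0$, then
\begin{equation}\label{ansB}
\B(x,c)=\begin{cases}\z(x)-\dfrac{\w(x)}{\w(c)}\,\z(c),&c<b,\\[2mm] \z(x),&c\ge b.\end{cases}
\end{equation}
\end{thm}

The case $z=-\infty$ of \eqref{ansA} solves the one-sided upward problem. Letting $c\to\infty$ in \eqref{ansB} solves the downward one: $\B(x,\infty)=\z(x)$ if $b<\infty$, and
\[
\B(x,\infty)=\z(x)-\w(x)\lim_{c\to\infty}\frac{\z(c)}{\w(c)}\qquad\text{if }b=\infty .
\]
Theorem \ref{thm:W}(iii) shows that $\A_z(x,c)>0$ exactly when $S\cap(x,c)=\emptyset$ and $\int^{c-}W(c-y)\nu(dy)<\infty$. For positive rates that are bounded away from the upper barrier, a test of this kind was proved in \cite{PLZ}.

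The next corollary gives the exact range of the original equations. It also shows that Theorem \ref{thm:main} contains \eqref{LPA}--\eqref{LPB} and, up to the convention for atoms, their extension in \cite{NP}.

\begin{cor}\label{cor:sharp}
Suppose that $S\cap(0,\infty)=\emptyset$. Equation \eqref{LPW} has a solution with absolutely convergent integral if and only if $\int_{0+}W\,d\nu<\infty$. Equation \eqref{LPZ} has one if and only if $\nu((0,1))<\infty$. Whenever they exist, these solutions are scale functions in the above sense.
\end{cor}

\begin{rmk}\label{rmk:start}
The remaining starting points are easy to describe. If $W(0)=0$, then $\A(x,c)=\B(x,c)=0$ for $x\in S\cap(0,c)$. Now let $W(0)>0$, and let $x=0$ or $x\in S\cap(0,c)$. Then both quantities vanish unless $\nu([x,x+\varepsilon))<\infty$ for some $\varepsilon>0$. In that case $x$ is the left end of a block, and they equal $(1+W(0)\nu(\{x\}))^{-1}$ times their right limits at $x$.
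\end{rmk}

\subsection{Resolvents and passage across the singular set}
Fix $c\in(0,\infty)$. Let $(a,b)$ be a block of $(0,c)$, with scale function $\w$. For $x,y\in(a,b)$ put $\w(x,y)=0$ if $x\le y$, and otherwise
\begin{multline}\label{Wxy}
\w(x,y)=W(x-y)\\+\sum_{n\ge1}\int_{y<z_1<\dots<z_n<x}W(x-z_n)W(z_n-z_{n-1})\cdots W(z_1-y)\,\nu(dz_1)\cdots\nu(dz_n).
\end{multline}
The sum is at most $W(x-y)\exp\{W(x-y)\nu((y,x))\}$, and $\w(\cdot,y)$ solves \eqref{eqW} on $(y,b)$ with $\kappa=1$. By \eqref{ansA} and monotone convergence, $\w$ can be computed from this series:
\[
\frac{\w(x)}{\w(x')}=\lim_{y\downarrow a}\frac{\w(x,y)}{\w(x',y)},\qquad a<x<x'<b .
\]
Define
\[
\V(y)=\lim_{b'\uparrow b}\frac{\w(b',y)}{\w(b')},\qquad G(x,y)=\w(x)\V(y)-\w(x,y).
\]
For a Borel function $f\ge0$ on $(0,c)\setminus S$, extended by $0$ on $S$, and for $x$ in the block $(a,b)$, let
\begin{align*}
\T f(x)&=\int_a^bG(x,y)\int_{(-y,\,a-y)}f(y+z)\,\Pi(dz)\,dy,\\
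B_0(x)&=\int_a^bG(x,y)\,\Pi((-\infty,-y))\,dy+\one_{\{a=0,\ \sigma>0\}}\lim_{y\downarrow0}\frac{G(x,y)}{G(y,y)} .
\end{align*}

\begin{thm}\label{thm:res}
The limits above exist, and $0<\V<\infty$. For $x$ in the block $(a,b)$ and Borel $f\ge0$,
\begin{equation}\label{res}
\Em_x\Big[\int_0^{\tau_a^-\wedge\tau_b^+}M_tf(X_t)\,dt\Big]=\int_a^bG(x,y)f(y)\,dy .
\end{equation}
Moreover,
\begin{equation}\label{series}
\B(x,c)=\sum_{n\ge0}\T^nB_0(x),\qquad x\in(0,c)\setminus S .
\end{equation}
\end{thm}

The $n$th term of \eqref{series} accounts for the paths that change block $n$ times. The formula no longer involves the unknown measure $\rho$.

\begin{cor}\label{cor:sign}
Let $\omega:\R\to[-\infty,\infty]$ be Borel and take $\nu(dy)=\omega^+(y)dy$. Put $N_t=M_t\exp(\int_0^t\omega^-(X_s)ds)$, and on each block put $\G f(x)=\int_a^bG(x,y)\omega^-(y)f(y)\,dy$. Then, for $x\in(0,c)\setminus S$ and with values in $[0,\infty]$,
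\begin{align*}
\Em_x\big[N_{\tau_c^+};\tau_c^+<\tau_0^-\big]&=\sum_{n\ge0}\G^n[\A(\cdot,c)](x),\\
\Em_x\big[N_{\tau_0^-};\tau_0^-<\tau_c^+\big]&=\sum_{n\ge0}(\T+\G)^nB_0(x).
\end{align*}
\end{cor}

\begin{rmk}\label{rmk:sign}
Theorem \ref{thm:W} fails for signed rates. Take $\psi(\theta)=\theta^2$, so that $W(x)=x$, and $\omega(x)=-3/(16x^2)$. A solution of \eqref{eqW} on $(0,\infty)$ satisfies $H''=\omega H$, so it is a combination of $x^{1/4}$ and $x^{3/4}$. Absolute convergence of the integral then forces $H=0$. Nevertheless the upward functional is finite. Indeed, $f(x)=(x/c)^{3/4}$ satisfies $f(x)=x/c+\G f(x)$, and so dominates the first series in Corollary \ref{cor:sign}.
\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{The rate $\lambda/x$}
Let $X$ be arbitrary and $\omega(x)=\lambda/x$ on $(0,\infty)$, with $\lambda>0$. Then \eqref{LPZ} has no solution, and $\vartheta=0$. We compute the Laplace transforms $\widehat\w$ and $\widehat\z$.

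Splitting the integral in \eqref{eqW} at $1$ gives $\w\le CW+\lambda W*\w$ for some constant $C$, so $\w$ grows at most exponentially. For large $\theta$,
\[
\psi(\theta)\widehat\w(\theta)=\kappa+\lambda\int_0^\infty e^{-\theta y}\w(y)\,\frac{dy}{y},
\]
and hence $(\psi\widehat\w)'=-\lambda\widehat\w$. Next take the bounded solution of \eqref{eqZ}. Since $\int_0^\infty e^{-\theta x}|K(x,y)|\,dx=O(y)$ as $y\downarrow0$, Fubini's theorem gives
\[
\psi(\theta)\widehat\z(\theta)=\frac{\psi(\theta)}{\theta}+\kappa'+\lambda\int_0^\infty\big(e^{-\theta y}-(1-y)^+\big)\z(y)\,\frac{dy}y ,
\]
and hence $(\psi\widehat\z)'=(\psi(\theta)/\theta)'-\lambda\widehat\z$. We may rescale $\w$ and add a multiple of it to $\z$. Therefore \eqref{LPA} and \eqref{LPB} hold with
\begin{align*}
\widehat\w(\theta)&=\frac1{\psi(\theta)}\exp\Big(-\lambda\int_{\theta_0}^\theta\frac{dv}{\psi(v)}\Big),\\
\widehat\z(\theta)&=\frac1{\psi(\theta)}\int_{\theta_0}^\theta\Big(\frac{\psi(u)}u\Big)'\exp\Big(-\lambda\int_u^\theta\frac{dv}{\psi(v)}\Big)du,
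\end{align*}
for any large $\theta_0$ and $\theta>\theta_0$. The constant $\kappa=\lim_{\theta\to\infty}\psi(\theta)\widehat\w(\theta)$ is positive exactly when $\int^\infty dv/\psi(v)<\infty$, which is Grey's condition \cite{Grey}. In particular, the equation for $\w$ is homogeneous for every process of bounded variation.

\subsection{Hardy rates for stable processes}
Let $\psi(\theta)=\theta^\alpha$ with $1<\alpha<2$, so that $W(x)=x^{\alpha-1}/\Gamma(\alpha)$. Let $\omega(x)=\lambda x^{-\alpha}$ with $\lambda>0$. Neither \eqref{LPW} nor \eqref{LPZ} has a solution. Choose $\beta>\alpha-1$ with $\Gamma(\beta+1)/\Gamma(\beta+1-\alpha)=\lambda$. The beta integral shows that $\w(x)=x^\beta$ solves \eqref{eqW} with $\kappa=0$. Taking Laplace transforms in $x$, one checks that
\[
\int_0^\infty\big(W(x-y)-W(x)\big)y^{-\alpha}\,dy=\Gamma(1-\alpha),\qquad x>0 .
\]
Thus the constant $\z=(1-\lambda\Gamma(1-\alpha))^{-1}$ solves \eqref{eqZ}, and
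\[
\A(x,c)=\Big(\frac xc\Big)^\beta,\qquad \B(x,c)=\frac{1-(x/c)^\beta}{1-\lambda\Gamma(1-\alpha)} .
\]
These formulas can also be derived from the Lamperti representation in \cite{CC}. For $\alpha=2$ we have $\vartheta=1$, the forcing term $1-\frac{\sigma^2}2W'$ vanishes, and $\z=0$ is a solution.

\subsection{A point obstacle}
Let $\nu=\infty\cdot\delta_s$ with $s>0$, so that $X$ is killed when it hits $s$. The blocks $(0,s)$ and $(s,\infty)$ have scale functions $W$ and $W(\cdot-s)$. The function $\z=1-W/W(s)$ solves \eqref{eqZ} with $\rho=0$. For $s<x<c$ we get
\[
\B(x,c)=1-\frac{W(x)}{W(s)}-\frac{W(x-s)}{W(c-s)}\Big(1-\frac{W(c)}{W(s)}\Big),
\]
in agreement with the hitting probabilities in \cite{LZ}.

\section{Some preliminary facts}\label{sec:facts}

Split the event $\{\tau_0^-<\infty\}$ into $\Ej$, where $X_{\tau_0^-}<0$, and the creeping event $\Ec$, where $X_{\tau_0^-}=0$.

Parts (i) and (ii) of the next proposition are in \cite[Chap.~8]{Kyp} and \cite{KKR}. For finite $a$ and $c$, part (iii) is \cite[Thm.~3.6]{Noba}, with the visit at time $0$ added in the bounded variation case. The other cases follow by monotone convergence.

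\begin{prop}\label{prop:classical}
\leavevmode
\begin{enumerate}
\item[(i)] On $(0,\infty)$, the function $W$ is strictly increasing and locally Lipschitz, and $e^{-\Phi x}W(x)$ is nondecreasing. If $\sigma>0$, then $W\in C^1(0,\infty)$ and $W'(0+)=2/\sigma^2$.
\item[(ii)] For $a<x\le c<\infty$ we have $\Pm_x(\tau_c^+<\tau_a^-)=h_a(x)/h_a(c)$. For $x>0$,
\begin{align*}
\Pm_x(\tau_0^-<\infty)&=1-(\psi'(0+)\vee0)\,W(x),\\
p(x):=\Pm_x(\Ec)&=\tfrac{\sigma^2}2\big(W'(x)-\Phi W(x)\big),
\end{align*}
where $p=0$ if $\sigma=0$.
\item[(iii)] Let $a<c$, not both infinite, and $\tau=\tau_a^-\wedge\tau_c^+$. For $x,y\in(a,c)$,
\[
u_{a,c}(x,y):=\Em_x[L^y_\tau]=\begin{cases}\dfrac{h_a(x)}{h_a(c)}W(c-y)-W_-(x-y),&c<\infty,\\[2mm] W(x-a)e^{-\Phi(y-a)}-W_-(x-y),&c=\infty.\end{cases}
\]
\end{enumerate}
\end{prop}

For a measure $\eta$ we write $U_{a,c}\eta(x)=\int_{(a,c)}u_{a,c}(x,y)\,\eta(dy)$. We drop the indices when the interval is clear.

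We need a few consequences. The Laplace transforms of the passage times are continuous in the level. Hence, for $a<x<c$ and $\Pm_x$-a.s.,
\begin{equation}\label{conttimes}
\tau^-_{a'}\uparrow\tau_a^-\ \text{ as }a'\downarrow a,\qquad \tau^+_{c'}\uparrow\tau_c^+\ \text{ as }c'\uparrow c .
\end{equation}
In particular, the path on $[0,t]$ lies in a compact subset of $(a,c)$ for every $t<\tau$, and only the restriction of $\nu$ to $(a,c)$ matters up to time $\tau$. If $\tau_\delta^-<\tau_0^-<\infty$ for all $\delta>0$, then \eqref{conttimes} and quasi-left-continuity give $X_{\tau_0^-}\ge0$. So, for $x>0$,
\begin{equation}\label{infpos}
\inf_{t<\tau_0^-}X_t>0\qquad \Pm_x\text{-a.s. on }\Ej .
\end{equation}

The function $v(x)=e^{-\Phi x}W(x)$ is not constant, since $X$ is not a pure drift. Being locally Lipschitz and nondecreasing, it has a positive derivative at some $x_*>0$. Since $u_{0,\infty}(x_*,y)\ge v(x_*)-v(x_*-y)$ for $y<x_*$, there is $\gamma>0$ such that
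\begin{equation}\label{linear}
u_{0,\infty}(x_*,y)\ge\gamma y\qquad\text{for all small }y>0 .
\end{equation}

Since $X$ has no positive jumps, the strong Markov property at $\tau_y^+$ gives, for $x\le y\le c$,
\begin{equation}\label{markov}
\begin{aligned}
\A_z(x,c)&=\A_z(x,y)\A_z(y,c),\\
\B(x,c)&=\B(x,y)+\A(x,y)\B(y,c).
\end{aligned}
\end{equation}

Finally, $M$ is left-continuous by monotone convergence. Given an open interval, we write $\nu_n\uparrow\nu$ for a sequence of finite measures, with compact supports in the interval, that increases setwise to $\nu$ on it. Such a sequence exists because $\nu$ is s-finite. Up to the exit time from the interval, the corresponding weights $M^n$ decrease to $M$.

\begin{lem}\label{lem:FK}
Let $\tau=\tau_a^-\wedge\tau_c^+$, let $E=\{\tau<\infty,X_\tau\in\Gamma\}$ for a Borel set $\Gamma$, and put $F(x)=\Em_x[M_\tau;E]$. Suppose that $\Lambda_\tau<\infty$ a.s.\ on $E$, for every starting point in $(a,c)$. Then, for $x\in(a,c)$ and Borel $I\subset(a,c)$,
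\begin{gather}
F(x)=\Pm_x(E)-U(F\nu)(x),\label{FK}\\
U(\one_IF\nu)(x)\le\Pm_x(E,\ X_t\in I\text{ for some }t<\tau).\label{FKloc}
\end{gather}
The assumption holds if $\nu$ is finite with compact support in $(a,c)$.
\end{lem}

\begin{proof}
On $\{\Lambda_t<\infty\}$, the Stieltjes measure $d\Lambda$ has mass $W(0)\nu(\{X_s\})$ at each $s<t$. The definition of $\nu^\flat$ then gives $d(1/M_s)=d\Lambda_s/M_s$ on $[0,t)$. Therefore
\begin{equation}\label{path}
1-M_t=\int_{[0,t)}\frac{M_t}{M_s}\,d\Lambda_s\qquad\text{on }\{\Lambda_t<\infty\}.
\end{equation}
Put $Y_s=\one_E\,M_\tau/M_s$ for $s<\tau$, with $Y_s=0$ off $E$. By the strong Markov property, $\Em_x[Y_T\mid\mathcal F_T]=F(X_T)$ on $\{T<\tau\}$ for every stopping time $T$. The measure $dL^y$ is optional and is carried by $\{X=y\}$. Optional projection thus gives
\[
\Em_x\Big[\int_{[0,\tau)}Y_s\,dL^y_s\Big]=u_{a,c}(x,y)F(y).
\]
Integrating over $y\in I$ against $\nu$, we get
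\[
U(\one_IF\nu)(x)=\Em_x\Big[\int_{[0,\tau)}\one_I(X_s)Y_s\,d\Lambda_s\Big].
\]
Both assertions now follow from \eqref{path}. The last statement holds because $\Em_x[\Lambda_\tau]=U\nu(x)$.
\end{proof}

Every uniqueness statement below rests on the following form of the domination principle.

\begin{lem}\label{lem:dom}
Let $\eta$ be a signed Radon measure on $(a,c)$ with $U|\eta|<\infty$ on $(a,c)$, and let $\Delta=-U\eta$. Suppose that $\eta^+$ is carried by $\{\Delta\ge0\}$ and $\eta^-$ by $\{\Delta\le0\}$. Then $\Delta=0$ on $(a,c)$.
\end{lem}

\begin{proof}
Let $C$ be a compact subset of $\{\Delta\ge0\}$ and $T=\inf\{t\ge0:X_t\in C\}$. By the strong Markov property,
\[
u_{a,c}(x,y)\ge\Em_x[u_{a,c}(X_T,y);T<\tau].
\]
Equality holds for $y\in C$, since then $L^y_T=0$. On $\{T<\tau\}$ we have $X_T\in C$, so $U\eta^+(X_T)\le U\eta^-(X_T)$. Hence
\begin{align*}
U(\one_C\eta^+)(x)&=\Em_x[U(\one_C\eta^+)(X_T);T<\tau]\\
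&\le\Em_x[U\eta^-(X_T);T<\tau]\le U\eta^-(x).
\end{align*}
Inner regularity gives $U\eta^+\le U\eta^-$ everywhere. The reverse inequality follows by symmetry.
\end{proof}

\begin{lem}\label{lem:barrier}
For $-\infty\le z<c<\infty$,
\begin{equation}\label{mass}
\int_{(z,c)}W(c-y)\A_z(y,c)\,\nu(dy)\le1 .
\end{equation}
Consequently, for $z<x<c$,
\begin{equation}\label{barrier}
\A_z(x,c)\int_{[x,c)}W(c-y)\,\nu(dy)\le1,
\end{equation}
and $\A_z(x,c)=0$ if $S\cap(x,c)\neq\emptyset$. Moreover, if $s\in S$ and $0<x<s\le c\le\infty$, then
\begin{equation}\label{Bstop}
\B(x,c)=\B(x,s)\le1-W(x)/W(s).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_n\uparrow\nu$ on $(z,c)$, and let $F_n(y)\ge\A_z(y,c)$ be the corresponding functionals. For $x$ below the support of $\nu_n$, identity \eqref{FK} reads
\[
0\le F_n(x)=\frac{h_z(x)}{h_z(c)}\Big(1-\int W(c-y)F_n(y)\,\nu_n(dy)\Big).
\]
So \eqref{mass} holds with $\nu_n$ as the integrating measure, and we let $n\to\infty$. By \eqref{markov}, $\A_z(\cdot,c)$ is nondecreasing, which gives \eqref{barrier}. The integral there is infinite if $S$ meets $(x,c)$.

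For $s<s'<c$, we now get $\B(x,c)=\B(x,s')$ from \eqref{markov}. Also,
\[
0\le\B(x,s')-\B(x,s)\le\frac{W(x)}{W(s)}-\frac{W(x)}{W(s')} .
\]
Letting $s'\downarrow s$ proves the equality in \eqref{Bstop}. The inequality holds because $M\le1$.
\end{proof}

The last lemma explains the term with $\vartheta$ in \eqref{eqZ}.

\begin{lem}\label{lem:creep}
If $\vartheta=1$, then $M_{\tau_0^-}=0$ a.s.\ on $\Ec$, for every starting point $x>0$.
\end{lem}

\begin{proof}
Put $F(x)=\Em_x[M_{\tau_0^-};\Ec]$. The function $p$ is continuous and $p(0+)=1$. By the strong Markov property at $\tau_y^-$,
\begin{equation}\label{creepy}
\Pm_x(\Ec,\ X_{\tau_y^-}\ne y)=p(x)-p(x-y)p(y)\longrightarrow0\qquad\text{as }y\downarrow0 .
\end{equation}
The same property gives $F(x)\le F(y)+\Pm_x(\Ec,X_{\tau_y^-}\neq y)$ for $0<y<x$. Hence $\liminf_{y\downarrow0}F(y)\ge F(x)$.

Apply \eqref{FK} to $\nu_n\uparrow\nu$ on $(0,\infty)$. The corresponding functionals dominate $F$, so $U_{0,\infty}(F\nu_n)\le1$, and therefore $U_{0,\infty}(F\nu)\le1$. By \eqref{linear}, $\int_{0+}yF(y)\,\nu(dy)<\infty$. Since $\int_{0+}y\,\nu(dy)=\infty$, we must have $\liminf_{y\downarrow0}F(y)=0$. Thus $F(x)=0$.
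\end{proof}

\section{Proofs of exit identities}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:W}}
(i) Fix $c\in(a,b)$ and put $F=\A_a(\cdot,c)$. By \eqref{conttimes}, on $\{\tau_c^+<\tau_a^-\}$ we have $\tau_c^+<\tau_{a'}^-$ for some $a'>a$. Since $\nu$ is finite on $(a',c)$, the variable $\Lambda_{\tau_{a'}^-\wedge\tau_c^+}$ has finite mean. Hence $\Lambda_{\tau_c^+}<\infty$ a.s.\ on $\{\tau_c^+<\tau_a^-\}$. It follows that $F>0$ and, by Lemma \ref{lem:FK}, that
\begin{equation}\label{fredA}
F(x)=\frac{h_a(x)}{h_a(c)}-U_{a,c}(F\nu)(x),\qquad a<x<c .
\end{equation}
By \eqref{markov}, there is a positive nondecreasing function $\w$ on $(a,b)$ such that
\begin{equation}\label{ratio}
\A_a(x,c)=\w(x)/\w(c),\qquad a<x\le c<b .
\end{equation}
By \eqref{mass}, the two terms of $u_{a,c}$ can be integrated separately in \eqref{fredA}. This shows that $\w$ satisfies \eqref{eqW} on $(a,c)$, with
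\[
\kappa=\frac{\w(c)}{h_a(c)}\Big(1-\int_{(a,c)}W(c-y)F(y)\,\nu(dy)\Big)\ge0 .
\]
The equation at any one point determines $\kappa$. So $\kappa$ does not depend on $c$, and $\w$ is a solution on $(a,b)$.

Now let $H$ be any solution. Then $\Delta=H-H(c)\w/\w(c)$ is a solution that vanishes at $c$. Eliminating its constant between the equations at $x$ and at $c$ gives $\Delta=-U_{a,c}(\Delta\nu)$ on $(a,c)$, with absolute convergence. By Lemma \ref{lem:dom}, $\Delta=0$ on $(a,c)$. As $c$ is arbitrary, $H$ is a multiple of $\w$.

(ii) If $\kappa>0$, then $\w\ge\kappa h_a$, and \eqref{test} follows from \eqref{mass} for every $c$.

Conversely, suppose that \eqref{test} holds for some $c$ and that $\kappa=0$. Choose $x_1\in(a,c)$ such that
\[
q:=\frac1{h_a(c)}\int_{(a,x_1)}h_a(y)W(c-y)\,\nu(dy)<1 .
\]
Let $m=\sup_{(a,x_1)}\w/h_a$. By \eqref{ratio} and $M\le1$, we have $0<m\le\w(c)/h_a(c)$. Since $u_{a,c}\ge0$, we also have $W(x-y)/h_a(x)\le W(c-y)/h_a(c)$ for $a<y<x<c$. Dividing \eqref{eqW} by $h_a(x)$ therefore gives $m\le qm$, a contradiction.

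(iii) As $c\uparrow b$, the events $\{\tau_c^+<\tau_a^-\}$ decrease to $\{\tau_b^+<\tau_a^-\}$ up to a null set, by Proposition \ref{prop:classical}(ii). With \eqref{conttimes} and the left-continuity of $M$, this gives
\begin{equation}\label{ratiob}
\A_a(x,b)=\lim_{c\uparrow b}\A_a(x,c)=\w(x)/\w(b).
\end{equation}
If $\int^{b-}W(b-y)\nu(dy)=\infty$, this is zero by \eqref{barrier}. Otherwise, for $a<a'<x$,
\[
\Em_x\big[\Lambda_{\tau_{a'}^-\wedge\tau_b^+}\big]\le\int_{(a',b)}W(b-y)\,\nu(dy)<\infty ,
\]
and so $\A_a(x,b)>0$. \halmos

\subsection{Proof of Theorem \ref{thm:main}: formula \eqref{ansA}}
If $c>b$, then $b\in S\cap(x,c)$ and Lemma \ref{lem:barrier} applies.

Let $c\le b$. By \eqref{ratio} and \eqref{ratiob}, it suffices to show that $\A_z(x,c)=\A_a(x,c)$ when $a>z$. In that case $a\in S$. On $\{\tau_a^-<\tau_c^+<\tau_z^-\}$ there is a.s.\ a rational time $r<\tau_c^+$ with $z<X_r<a$. For such a position, $\A_z(X_r,c)=0$ by Lemma \ref{lem:barrier}. The Markov property at each rational $r$ shows that $M_{\tau_c^+}=0$ a.s.\ on this event. \halmos

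\subsection{Proof of Theorem \ref{thm:Z}: existence}\label{ss:exist}
Put $D=(0,\infty)\setminus S$ and $F=\B(\cdot,\infty)$. We show that the function equal to $F$ on $D$ and to $0$ on $S$ solves \eqref{eqZ}. Here $U=U_{0,\infty}$.

\emph{Step 1: approximation.} Let $E=\Ej$ if $\vartheta=1$, and $E=\Ej\cup\Ec$ if $\vartheta=0$. Take $\nu_n\uparrow\nu$ on $(0,\infty)$, and put
\[
F_n(x)=\Em_x[M^n_{\tau_0^-};E],\qquad \mu_n=F_n\nu_n .
\]
By Lemma \ref{lem:creep}, $F_n\downarrow F$ in both cases. By Lemma \ref{lem:FK}, $F_n(x)=\Pm_x(E)-U\mu_n(x)$. Note that
\[
-u_{0,\infty}(x,y)=K(x,y)+W(x)\big((1-y)^+-e^{-\Phi y}\big).
\]
Together with Proposition \ref{prop:classical}(ii), this gives, for some constants $\kappa_n$,
\begin{equation}\label{approxZ}
F_n(x)=1-\vartheta\frac{\sigma^2}2W'(x)+\kappa_nW(x)+\int K(x,y)\,\mu_n(dy),\qquad x>0 .
\end{equation}

\emph{Step 2: compactness.} We have $U\mu_n\le1$, and $u_{0,\infty}(x,y)=W(x)e^{-\Phi y}$ for $y\ge x$. So the measures $\mu_n$ are uniformly bounded on compact subsets of $(0,\infty)$. We claim also that
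\begin{equation}\label{tight}
\lim_{\delta\downarrow0}\ \sup_n\int_{(0,\delta)}y\,\mu_n(dy)=0 .
\end{equation}
Let $F_n^{\mathrm j}(x)=\Em_x[M^n_{\tau_0^-};\Ej]$. By \eqref{linear} and \eqref{FKloc}, for small $\delta$,
\[
\gamma\int_{(0,\delta)}yF_n^{\mathrm j}(y)\,\nu_n(dy)\le\Pm_{x_*}\Big(\Ej,\ \inf_{t<\tau_0^-}X_t<\delta\Big).
\]
The right side does not depend on $n$, and it tends to $0$ by \eqref{infpos}. The remaining part $F_n-F_n^{\mathrm j}$ vanishes unless $\sigma>0$ and $\int_{0+}y\,\nu(dy)<\infty$. In that case its contribution is at most $\int_{(0,\delta)}y\,\nu(dy)$, which tends to $0$. This proves \eqref{tight}.

\emph{Step 3: the limit.} Along a subsequence, $\mu_n$ converges vaguely on $(0,\infty)$ to a Radon measure $\mu$. By \eqref{tight}, $\int_{0+}y\,\mu(dy)<\infty$. On a compact set $C\subset D$, the total variation of $\mu_n-F\nu$ is at most
\[
(\nu-\nu_n)(C)+\int_C(F_n-F)\,d\nu,
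\]
which tends to $0$. Thus $\mu=F\nu$ on $D$.

Let $S_0$ be the countable set of atoms of $\mu$ in $S$. The function $K(x,\cdot)$ is bounded and has bounded support. It is $O(y)$ at $0$, and it is continuous except possibly at $y=x$. Using \eqref{tight} near $0$, and convergence in total variation near $x$ if $x\in D$, we obtain
\[
\int K(x,y)\,\mu_n(dy)\longrightarrow\int K(x,y)\,\mu(dy),\qquad x\notin S_0 .
\]
By \eqref{approxZ}, $\kappa_n$ then converges to some $\kappa$. The function
\[
\z_0(x):=1-\vartheta\frac{\sigma^2}2W'(x)+\kappa W(x)+\int K(x,y)\,\mu(dy)
\]
therefore coincides with $F$ outside $S_0$, and in particular on $D$.

\emph{Step 4: the singular set.} The function $K(\cdot,y)$ is left-continuous, and the bound $K(x,y)=O(y)$ is locally uniform in $x>0$. So $\z_0$ is left-continuous by dominated convergence. Let $s\in S\cap(0,\infty)$. By \eqref{Bstop},
\[
0\le\z_0(x)\le1-W(x)/W(s)\qquad\text{for }x\in(0,s)\setminus S_0 .
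\]
Letting $x\uparrow s$ gives $\z_0(s)=0$. Thus $\z_0$ solves \eqref{eqZ} with $\rho=\mu$, and it takes values in $[0,1]$. \halmos

\subsection{Proof of Theorem \ref{thm:Z}: uniqueness}
Call $\Delta$ \emph{homogeneous} if it solves \eqref{eqZ} with the term $1-\vartheta\sigma^2W'/2$ removed. Homogeneous functions form a vector space, and the solutions of \eqref{eqZ} are the sums of $\z_0$ and a homogeneous function.

We first show that a homogeneous $\Delta$ with $\Delta(c)=0$ vanishes on $(0,c]$. Let $\eta$ be its measure. For $0<x<c$ and $y>0$,
\[
\frac{W(x)}{W(c)}K(c,y)-K(x,y)=u_{0,c}(x,y)\one_{\{y<c\}} .
\]
Hence $\Delta=-U_{0,c}\eta$ on $(0,c)$, and $U_{0,c}|\eta|<\infty$. We have $\eta=\Delta\nu$ on $D$ and $\Delta=0$ on $S$. So Lemma \ref{lem:dom} applies and gives $\Delta=0$ on $(0,c)$.

If there is no unbounded block, then $S$ contains arbitrarily large $c$, and $\Delta(c)=0$ for each of them. So $\Delta=0$.

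Now let $(a,\infty)$ be the unbounded block, and put $V=\w\one_{(a,\infty)}$. Absolute convergence in \eqref{eqW} gives $\int_{a+}\w\,d\nu<\infty$. It follows from \eqref{eqW} that $V$ is homogeneous. Its measure is $V\nu$ if $a=0$, and $V\nu+\kappa\delta_a$ if $a>0$, in which case $a\in S$. For any homogeneous $\Delta$ and any $c>a$, the function $\Delta-\Delta(c)V/V(c)$ vanishes at $c$, and hence on $(0,c]$. Therefore $\Delta$ is a multiple of $V$. \halmos

\subsection{Proof of Theorem \ref{thm:main}: formula \eqref{ansB}}
Take first the solution $\z_0$, which equals $\B(\cdot,\infty)$ on $D$. For $c<b$, formula \eqref{ansB} follows from \eqref{markov} and \eqref{ansA}. For $c\ge b$ we have $b\in S$, and \eqref{Bstop} gives $\B(x,c)=\B(x,\infty)=\z_0(x)$.

Any other solution differs from $\z_0$ by a multiple of $V$. On the unbounded block this multiple cancels in \eqref{ansB}, and on the other blocks $V$ vanishes. \halmos

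\subsection{Proofs of Corollary \ref{cor:sharp} and Remark \ref{rmk:start}}
Equation \eqref{LPW} is \eqref{eqW} with $a=0$ and $\kappa=1$, so the first assertion is Theorem \ref{thm:W}(ii).

Suppose that $H$ solves \eqref{LPZ}. Then $\int_{0+}|H|\,d\nu<\infty$, so $H(0+)=1$ and $\nu((0,1))<\infty$. In this case $\vartheta=0$, and $H$ solves \eqref{eqZ}. Conversely, let $\nu((0,1))<\infty$. Since $\z_0$ is bounded, the compensating term in its equation is a finite multiple of $W$. Subtracting a suitable multiple of $\w$ from $\z_0$ therefore gives a solution of \eqref{LPZ}. This proves the corollary.

For the remark, let $y\downarrow x$ in \eqref{markov}. Since $\B(x,y)\le1-W(x)/W(y)\to0$, it suffices to find the limit of $\A(x,y)$.

If $W(0)=0$, then $\tau_x^-=0$ a.s., and the argument with rational times used for \eqref{ansA} gives $\A(x,y)=0$. Let $W(0)>0$. If $\nu([x,x+\varepsilon))=\infty$ for all $\varepsilon>0$, then $\A(x,y)=0$, either because $\nu(\{x\})=\infty$ or by \eqref{barrier}. Otherwise, $\tau_y^+\downarrow0$ and the path stays in $[x,x+\varepsilon)$ for a positive time. Hence $\A(x,y)\to(1+W(0)\nu(\{x\}))^{-1}$. \halmos

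\section{Proofs of resolvent identities}\label{sec:res}

\subsection{Proof of Theorem \ref{thm:res}: formula \eqref{res}}
Let $a<y<x<b'<b$. By \eqref{ansA},
\[
\frac{\w(x,y)}{\w(b',y)}=\A_y(x,b')\le\A_a(x,b')=\frac{\w(x)}{\w(b')} .
\]
So $\w(b',y)/\w(b')$ is nondecreasing in $b'$. Hence $\V(y)$ exists, $\V(y)>0$ and $G\ge0$. A path that goes below $y$ must return to $y$ before it reaches $b'$. Thus $\A_a(x,b')\le\A_y(x,b')+\A_a(y,b')$, that is,
\[
\w(x)-\w(y)\le\w(x,y)\frac{\w(b')}{\w(b',y)} .
\]
The left side is positive, since $\A_a(y,x)\le W(y-a)/W(x-a)<1$. So $\V(y)<\infty$.

Let $f\ge0$ be bounded, with compact support in $(a,b')$. Put $\zeta=\tau_a^-\wedge\tau_{b'}^+$, $U=U_{a,b'}$ and
\[
g(x)=\Em_x\Big[\int_0^\zeta M_tf(X_t)\,dt\Big].
\]
We have $\Lambda_t<\infty$ for $t<\zeta$. Multiply \eqref{path} by $f(X_t)$, integrate over $t<\zeta$, and take optional projections as in Lemma \ref{lem:FK}. This gives
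\begin{equation}\label{fredg}
g=U(f\,dy)-U(g\nu).
\end{equation}
On the other hand, by \eqref{Wxy} the function $R(x)=\int_a^x\w(x,y)f(y)\,dy$ satisfies
\[
R(x)=\int_a^xW(x-y)f(y)\,dy+\int_{(a,x)}W(x-y)R(y)\,\nu(dy).
\]
Combine this with \eqref{eqW}. The function $\tilde g=R(b')\w/\w(b')-R$ vanishes at $b'$, and eliminating the multiple of $h_a$ shows that $\tilde g$ also solves \eqref{fredg}. Lemma \ref{lem:dom}, applied to $\eta=(g-\tilde g)\nu$, gives $g=\tilde g$. Formula \eqref{res} follows by letting $b'\uparrow b$, using \eqref{conttimes} and monotone convergence. \halmos

\subsection{Proof of Theorem \ref{thm:res}: formula \eqref{series}}
\emph{Step 1: creeping.} Suppose that $a=0$ and $\sigma>0$, and let $\tau^{\{y\}}$ be the first hitting time of $y$. Let $0<y<x<b'<b$. Almost surely, a path that reaches $b'$ hits $y$ beforehand exactly when it goes below $y$ beforehand. Hence
\[
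\A(x,b')=\A_y(x,b')+\Em_x\big[M_{\tau^{\{y\}}};\tau^{\{y\}}<\tau_0^-\wedge\tau_{b'}^+\big]\A(y,b').
\]
Insert \eqref{ansA} and let $b'\uparrow b$. Since $G(y,y)=\w(y)\V(y)$, we obtain
\[
\Em_x\big[M_{\tau^{\{y\}}};\tau^{\{y\}}<\tau_0^-\wedge\tau_b^+\big]=\frac{G(x,y)}{G(y,y)} .
\]
Now let $y\downarrow0$. Outside the event $\Ec\cap\{\tau_0^-<\tau_b^+\}$, the path stays away from $0$ before it exits, by \eqref{conttimes} and \eqref{infpos}. On this event, $\tau^{\{y\}}=\tau_y^-$ except on a set whose probability tends to $0$, by \eqref{creepy}. Moreover $M_{\tau_y^-}\to M_{\tau_0^-}$. Therefore
\begin{equation}\label{creepterm}
\lim_{y\downarrow0}\frac{G(x,y)}{G(y,y)}=\Em_x\big[M_{\tau_0^-};\Ec,\ \tau_0^-<\tau_b^+\big].
\end{equation}

\emph{Step 2: leaving a block.} Write $\B=\B(\cdot,c)$, with $\B=1$ on $(-\infty,0)$. Let $x$ lie in the block $(a,b)$. Either $b=c$ or $b\in S$, so $\B(x)=\B(x,b)$ by \eqref{Bstop}. Hence only paths with $\tau_a^-<\tau_b^+$ contribute, and
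\[
\B(x)=\Em_x\big[M_{\tau_a^-}\B(X_{\tau_a^-});\tau_a^-<\tau_b^+\big].
\]
Creeping requires $\sigma>0$. It contributes \eqref{creepterm} if $a=0$, and nothing if $a>0$, because then $\B(a)=0$ by Remark \ref{rmk:start}.

Since $M$ is predictable, the compensation formula and \eqref{res} show that the jumps contribute
\[
\int_a^bG(x,y)\int_{(-\infty,a-y)}\B(y+z)\,\Pi(dz)\,dy .
\]
In this integral the landing point $y+z$ has an absolutely continuous distribution. By Remark \ref{rmk:start}, $\B$ vanishes on $S\cap(0,c)$ outside a countable set. Thus $\B=B_0+\T\B$ on $(0,c)\setminus S$, and it remains to prove that $\T^n\B\to0$.

\emph{Step 3: the remainder.} Put $T_0=0$. If $T_n<\infty$, let $T_{n+1}$ be the next exit time from the block containing $X_{T_n}$, provided that this exit is a jump into a lower block. In all other cases let $T_{n+1}=\infty$. By the compensation formula and the strong Markov property,
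\[
\T^n\B(x)=\Em_x\big[M_{\tau_0^-};\tau_0^-<\tau_c^+,\ T_n<\infty\big].
\]
So we must show that $M_{\tau_0^-}=0$ a.s.\ on the event that $\tau_0^-<\tau_c^+$ and all $T_n$ are finite.

On this event, $T_n\uparrow T\le\tau_0^-<\infty$. By quasi-left-continuity, $X_T$ is the decreasing limit $s$ of $X_{T_n}$. A point of $S$ lies between any two consecutive terms, so $s$ is a limit from above of points of $S$.

If $s>0$, then $T<\tau_0^-$, and $\B(s)=0$ by \eqref{Bstop}. The claim follows from the strong Markov property at $T$. If $s=0$, then by \eqref{infpos} we are on $\Ec$, which is null unless $\sigma>0$. Since $S$ accumulates at $0$ from above, we then have $\vartheta=1$, and Lemma \ref{lem:creep} applies. \halmos

\subsection{Proof of Corollary \ref{cor:sign}}
Only paths with $M>0$ at the exit time contribute. By the proof of \eqref{ansA}, such a path a.s.\ stays in one block if it exits upwards. By the proof of \eqref{series}, if it exits downwards it a.s.\ consists of finitely many sojourns in blocks, joined by jumps.

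On each sojourn $[s,t)$, expand
\[
\exp\Big(\int_s^t\omega^-(X_r)\,dr\Big)=\sum_{k\ge0}\int_{s<r_1<\dots<r_k<t}\ \prod_{i=1}^k\omega^-(X_{r_i})\,dr_1\cdots dr_k .
\]
Apply Tonelli's theorem, the Markov property at the times $r_i$, and \eqref{res}. Each time $r_i$ produces a factor $\G$, and each change of block produces a factor $\T$. This gives the first series directly. It gives the second in the form
\[
\sum_{n\ge0}\Big(\sum_{k\ge0}\G^k\T\Big)^n\sum_{k\ge0}\G^kB_0=\sum_{n\ge0}(\T+\G)^nB_0 .
\]
\halmos

\begin{thebibliography}{99}

\bibitem{BDM} J.~Baxter, G.~Dal Maso and U.~Mosco, Stopping times and $\Gamma$-convergence, \emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 1--38.

\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CC} M.~E. Caballero and L.~Chaumont, Conditioned stable L\'evy processes and the Lamperti representation, \emph{J. Appl. Probab.} \textbf{43} (2006), 967--983.

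\bibitem{CKLP} I.~Czarna, A.~Kaszubowski, S.~Li and Z.~Palmowski, Fluctuation identities for Omega-killed spectrally negative Markov additive processes and dividend problem, \emph{Adv. Appl. Probab.} \textbf{52} (2020), 404--432.

\bibitem{FPit} P.~J. Fitzsimmons and J.~Pitman, Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process, \emph{Stochastic Process. Appl.} \textbf{79} (1999), 117--134.

\bibitem{FP} P.~J. Fitzsimmons and S.~C. Port, Local times, occupation times, and the Lebesgue measure of the range of a L\'evy process, in \emph{Seminar on Stochastic Processes 1989}, Birkh\"auser, 1990, 59--73.

\bibitem{Grey} D.~R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, \emph{J. Appl. Probab.} \textbf{11} (1974), 669--677.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

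\bibitem{KKR} A.~Kuznetsov, A.~E. Kyprianou and V.~Rivero, The theory of scale functions for spectrally negative L\'evy processes, in \emph{L\'evy Matters II}, Lecture Notes in Math. 2061, Springer, 2012, 97--186.

\bibitem{Kyp} A.~E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.

\bibitem{LP} B.~Li and Z.~Palmowski, Fluctuations of Omega-killed spectrally negative L\'evy processes, \emph{Stochastic Process. Appl.} \textbf{128} (2018), 3273--3299; arXiv:1603.07967.

\bibitem{LZ} B.~Li and X.~Zhou, Local times for spectrally negative L\'evy processes, \emph{Potential Anal.} \textbf{52} (2020), 689--711.

\bibitem{PLZ} P.-S. Li and X.~Zhou, Integral functionals for spectrally positive L\'evy processes, arXiv:1809.05759.

\bibitem{Noba} K.~Noba, Generalized scale functions of standard processes with no positive jumps, \emph{Electron. Commun. Probab.} \textbf{25} (2020), no.~8, 1--12.

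\bibitem{NP} K.~Noba and J.-L. P\'erez, Fluctuation theory for spectrally negative L\'evy processes killed by additive functionals, arXiv:2604.19924.

\bibitem{PSP} Z.~Palmowski, M.~\c{S}im\c{s}ek and A.~D. Papaioannou, Fluctuations of Omega-killed level-dependent spectrally negative L\'evy processes, arXiv:2307.16721.

\bibitem{Sturm} K.-T. Sturm, Measures charging no polar sets and additive functionals of Brownian motion, \emph{Forum Math.} \textbf{4} (1992), 257--297.

\bibitem{Vidmar} M.~Vidmar, First passage upwards for state dependent-killed spectrally negative L\'evy processes, arXiv:1803.04885.

\end{thebibliography}

\end{document}
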